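\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\boldmath\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\mathbb F}\def\V{\mathbb V}\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}\def\Sub{\mathrm{Sub}}\def\Hom{\mathrm{Hom}}\def\Ind{\mathrm{Ind}}
\def\bGr{\mathbf{Gr}}\def\bFl{\mathbf{Fl}}
\def\bfP{\mathbf P}\def\bfL{\mathbf L}\def\bfE{\mathbf E}\def\bfC{\mathbf C}
\def\cU{\mathcal U}\def\cF{\mathcal F}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}\def\phi{\varphi}
\def\sm{\par\smallskip}
\def\qed{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
\Large\bf
Harmonic analysis on semi-infinite flags over a finite field
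\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We decompose into irreducible representations the spaces $L^2$ on
semi-infinite flags of all types, finite or infinite, over a finite field.
The decomposition is given by an explicit unitary operator, and the
multiplicities count Young tableaux. For complete flags we show that the
commutant is generated by an infinite Hecke algebra, and we find the spherical
vectors in product form. We also decompose the representations parabolically
induced from arbitrary irreducible unitary representations of Levi factors.}

\section{Statement of results}

\punct{The group and the Grassmannian.}
Let $\F=\F_q$. Following Neretin \cite{Ner1}, consider the locally compact space
$\V=\ell\oplus\ell^\diamond$. Here $\ell$ is the discrete space of finitely supported
sequences over $\F$, and $\ell^\diamond$ is the compact space of all sequences. Put
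$W=0\oplus\ell^\diamond$ and normalize the Haar measure $m$ on $\V$ by $m(W)=1$.
The group $G=\mathbf{GL}^0(\ell\oplus\ell^\diamond)$ consists of the continuous linear
automorphisms of $\V$ that preserve $m$; we let it act on the left.
Let $\bfP\subset G$ be the stabilizer of $W$.

The semi-infinite subspaces of \cite{Ner1} are the {\it lattices}, i.e., the
discrete subspaces $L$ with compact $\V/L$. The Grassmannian $\bGr^i$ consists
of the lattices of covolume $q^{-i}$. This means that for every compact open
subspace $Y$,
\begin{equation}
\#(L\cap Y)=q^i\, m(Y)\cdot\#\bigl(\V/(L+Y)\bigr).
\label{eq:covol}
\end{equation}
Each $\bGr^i$ carries a unique $G$-invariant probability measure $\mu_i$.

By the main theorem of \cite{Ner1}, $L^2(\bGr^0)$ is a sum of irreducible
subspaces. They are the eigenspaces of an averaging operator $\Delta$, with
eigenvalues $q^{-k}$, and their $\bfP$-fixed vectors are Al-Salam--Carlitz
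polynomials. The same paper poses the problem of decomposing $L^2$ on flags. It
also suggests that Green's theory of parabolic induction has a counterpart for $G$.
Theorems \ref{th:main}--\ref{th:spherical} solve the problem, and Theorem
\ref{th:induction} gives the rule for parabolic induction.

\punct{Flags.}
For any nonempty $I\subset\Z$, denote by $\bFl[I]$ the space of increasing families
$\bfL=(L_i)_{i\in I}$ with $L_i\in\bGr^i$. Equip $\bFl[\Z]$ with the following
probability measure: each $L_i$ has the law $\mu_i$, and, given $L_i,L_{i+1},\dots$,
the subspace $L_{i-1}$ is the kernel of a Haar-random linear functional on $L_i$.
These requirements are consistent by the uniqueness of $\mu_{i-1}$. Let $\mu_I$ be
the image of this measure on $\bFl[I]$. It is $G$-invariant, so for a segment $I$ it is
the normalized measure of \cite{Ner1}. There are no other flag spaces to consider:

\begin{proposition}
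\label{pr:all}
Let $(M_t)$ be a random strictly increasing family of closed subspaces of $\V$,
different from $0$ and $\V$, indexed by a finite or countable linearly ordered set.
If its law is $G$-invariant and ergodic, then after reindexing it is one of the
measures $\mu_I$.
\end{proposition}

The proof is in Subsection \ref{ss:all}.

\punct{The representations $\rho(\tau)$.}
Write $\GL_k=\GL(k,\F)$ and $\gamma_k=\#\GL_k$. A {\it series} is a sequence
$\tau=(\tau_k)_{k\ge0}$, where $\tau_k$ is a unitary representation of $\GL_k$ in a
separable, possibly zero, space. A representation of a single $\GL_k$ is a series
with one nonzero term. For a $k$-dimensional space $E$ put
$\tau[E]=\mathrm{Iso}(\F^k,E)\times_{\GL_k}\tau_k$. This is a Hilbert space depending
functorially on $E$. Parabolic induction for the groups $\GL_k$ is the product
$$
(\sigma\circ\tau)[E]=\bigoplus_{A\subset E}\sigma[A]\otimes\tau[E/A].
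$$
It is associative and commutative up to equivalence. Denote by $h_k$ the trivial
representation of $\GL_k$, and put $h=(h_0,h_1,\dots)$. Then
\begin{equation}
h_{c_1}\circ\dots\circ h_{c_r}\simeq\bigoplus_\lambda K_{\lambda c}\,\chi^\lambda,
\label{eq:kostka}
\end{equation}
where $\lambda$ ranges over partitions, $K_{\lambda c}$ are the Kostka numbers, and
$\chi^\lambda$ are the irreducible unipotent representations. For these facts see
\cite{Gre}, \cite{Zel}.

Let $\Sub_k(\V)$ be the set of $k$-dimensional subspaces of $\V$. Almost every
$x\in\V^k$ is a linearly independent tuple; we regard it as an embedding
$\F^k\to\V$. Denote by $m_k$ the image of $\gamma_k^{-1}m^{\otimes k}$ on $\Sub_k(\V)$.
The group $G$ acts unitarily in
$$
\rho(\tau)=\bigoplus_{k\ge0}\int^\oplus_{\Sub_k(\V)}\tau[E]\,dm_k(E).
$$

\begin{proposition}
\label{pr:irr}
As $\tau$ ranges over the irreducible representations of all groups $\GL_k$, the
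representations $\rho(\tau)$ are irreducible and pairwise nonequivalent.
\end{proposition}

See Subsection \ref{ss:irr}. We put $\rho_\lambda=\rho(\chi^\lambda)$.

\punct{Decomposition of $L^2(\bFl[I])$.}
For $i\in I$ let $i^-$ be the preceding element of $I$, with $i^-=-\infty$ if
$i=\min I$. Put $d_i=i-i^-$. An {\it $I$-filtration} of a finite-dimensional space
$E$ is an increasing family $\bfE=(E_i)_{i\in I}$ of subspaces whose jumps
$c_i=\dim E_i/E_{i^-}$ satisfy
$$
c_i\le d_i,\qquad \sum\nolimits_i c_i=\dim E\qquad(\text{here } E_{-\infty}=0).
$$
Denote the set of such filtrations by $\Phi_I[E]$. We call $\dim E$ the
{\it degree} of $\bfE$, and we assign to $\bfE$ the weight
$$
p(\bfE)=\prod_{i\in I}\ \prod_{t=0}^{c_i-1}\bigl(q^i-q^{i^-+t}\bigr).
$$
Let $Z_I$ be the space of $I$-filtrations of all finite-dimensional subspaces of $\V$,
with the measure
$$
\int f\,d\nu_I=\sum_{k\ge0}\int_{\Sub_k(\V)}\ \sum_{\bfE\in\Phi_I[E]}p(\bfE)f(\bfE)\,dm_k(E).
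$$

A {\it test function} is a bounded Borel function on $Z_I$ that vanishes unless
$\dim E\le n$ and $E=E_b\subset Y$, for some $n$, some $b\in I$, and some compact
open subspace $Y$. It is {\it centered} if for all $k\ge1$ and $\bfC\in\Phi_I[\F^k]$,
$$
\int_\V f(x\bfC)\,dm(x_k)=0\qquad\text{for almost all $x_1,\dots,x_{k-1}$}.
$$
For a test function $f$ define
$$
\Theta f(\bfL)=\sum_E f(E\cap\bfL),\qquad E\cap\bfL:=(E\cap L_i)_{i\in I},
$$
where $E$ ranges over the finite-dimensional subspaces of $\bigcup_i L_i$.

\begin{theorem}
\label{th:main}
Let $I\subset\Z$ be any nonempty set.
\sm
{\rm a)} Centered test functions are dense in $L^2(Z_I,\nu_I)$. The restriction of
$\Theta$ to them extends to a unitary intertwining operator
$$
\cU:L^2(Z_I,\nu_I)\to L^2(\bFl[I],\mu_I).
$$

{\rm b)} We have $L^2(\bFl[I])\simeq\bigoplus_\lambda n_\lambda(I)\,\rho_\lambda$. Here
$n_\lambda(I)$ is the number of semistandard tableaux of shape $\lambda$, with entries
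in $I$, in which each $i$ occurs at most $d_i$ times.
\end{theorem}

The proof is given in Sections \ref{s:isometry} and \ref{s:induction}.

For $I=\{0\}$ only the one-row diagrams occur, each once; this is the
decomposition of \cite{Ner1}. For a segment with $r$ elements, $\rho_\lambda$ occurs
if and only if $|\lambda|-\lambda_1<r$. For infinite $I$ the spectrum remains
discrete, and each $\rho_\lambda$ with $\lambda\ne\varnothing$ has infinite multiplicity.

\punct{Intertwining operators.}
On $\bFl[\Z]$ consider the Hecke operators $T_iF(\bfL)=\sum F(\bfL')$. The sum is over
the $q$ flags $\bfL'$ that differ from $\bfL$ exactly in the $i$-th term. For a finite set
$S\subset\Z$ put $r_i(S)=\#\{s\in S: s>i\}$.

\begin{theorem}
\label{th:hecke}
{\rm a)} The strong limits
$$
R_i=\lim_{n\to\infty}q^{-(n-i+1)}\,T_n\cdots T_{i+1}T_i
$$
exist, and the operators $\Delta_i=R_i^*R_i$ commute. The space $L^2(\bFl[\Z])$ is the
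sum of their joint eigenspaces $H_S$, where $S$ ranges over the finite subsets of $\Z$, and
$$
\Delta_i\big|_{H_S}=0\ \text{ for $i\in S$},\qquad
\Delta_i\big|_{H_S}=q^{-r_i(S)}\ \text{ for $i\notin S$}.
$$
The representation of $G$ in $H_S$ is $\rho(h_1\circ\dots\circ h_1)$, with $\#S$ factors.
\sm
{\rm b)} We have $L^2(\bFl[\Z])=\bigoplus_\lambda\rho_\lambda\otimes M_\lambda$, where
$M_\lambda$ are irreducible, pairwise nonequivalent $*$-representations of the algebra
generated by the $T_i$. Hence the von Neumann algebra generated by the $T_i$ is the
whole commutant of $G$.
\end{theorem}

See Subsections \ref{ss:matrices}--\ref{ss:commutant}. Since
$L^2(\bFl[I])\subset L^2(\bFl[\Z])$, the commutant for any other $I$ is obtained by
compression.

\punct{Invariant functions on flags.}
Let $a_s(\bfL)$ be the number of lines of $W$ that lie in $L_s$ but not in $L_{s-1}$.

\begin{theorem}
\label{th:spherical}
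The $\bfP$-fixed vectors of $H_S$ are the multiples of
$$
\Psi_S=\prod_{s\in S}\bigl(a_s-q^{\,s-1+r_s(S)}\bigr),
\qquad\text{and}\qquad
\|\Psi_S\|^2=\prod_{s\in S}q^{\,s-1+r_s(S)}.
$$
Thus the $\Psi_S$ form an orthogonal basis of the $\bfP$-fixed vectors in $L^2(\bFl[\Z])$.
\end{theorem}

See Subsection \ref{ss:spherical}.

\punct{Parabolic induction.}
The Levi factor of a flag $\bfL\in\bFl[I]$ is the product of the finite groups
$\GL(L_i/L_{i^-})$, $i\ne\min I$, and of the infinite-dimensional groups
$\GL(L_{\min I})$ and $\GL(\V/L_{\max I})$, when these are defined. For series $\alpha$,
$\beta$ and a lattice $L$ put
$$
\pi(\alpha)[L]=\bigoplus_{A\subset L,\ \dim A<\infty}\alpha[A],\qquad
\pi^\diamond(\beta)[\V/L]=\bigoplus_{N\supset L,\ N\text{ open}}\beta[\V/N].
$$
For irreducible $\alpha$ and $\beta$ these are all the irreducible unitary
representations of $\GL(L)$ and $\GL(\V/L)$, see \cite{Tsa}. (The proofs do not use
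this fact.)

Choose also representations $\sigma_i$ of $\GL_{d_i}$ for $i\ne\min I$, all but finitely
many of them trivial. Denote by $\Ind_I(\alpha,\sigma,\beta)$ the representation of $G$ in
$$
\int^\oplus_{\bFl[I]}\pi(\alpha)[L_{\min I}]\otimes
\bigotimes_{i\ne\min I}\sigma_i[L_i/L_{i^-}]\otimes
\pi^\diamond(\beta)[\V/L_{\max I}]\ d\mu_I(\bfL).
$$
If $\min I$ or $\max I$ does not exist, we omit the corresponding factor and set
$\alpha=h_0$ or $\beta=h_0$, respectively.

For a representation $\sigma$ of $\GL_d$ define a series
$\sigma'=(\sigma'_0,\dots,\sigma'_d)$ as follows. The term $\sigma'_e$ is the
representation of $\GL_e$ in the vectors of $\sigma$ fixed by all $g$ that preserve
$\F^{d-e}$ and act trivially on $\F^d/\F^{d-e}$. For instance, $h_d'=(h_0,\dots,h_d)$.

\begin{theorem}
\label{th:induction}
For all $I$, $\alpha$, $\sigma_i$, $\beta$,
$$
\Ind_I(\alpha,\sigma,\beta)\simeq
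\rho\Bigl(h\circ\alpha\circ\beta\circ\prod_{i\ne\min I}\sigma_i'\Bigr).
$$
The product is taken with respect to $\circ$. For infinite $I$, its multiplicities are
the limits of those of the finite partial products, which are eventually nondecreasing.
\end{theorem}

See Subsection \ref{ss:induction}. Thus every induced representation has discrete
spectrum, and its multiplicities are computed in Green's ring.

\punct{Earlier work and sources of the method.}
After \cite{Ner1}, Neretin \cite{Ner2} proved that $G$ has type I and obtained an
upper estimate of its unitary dual. We know of no earlier decomposition of
$L^2(\bFl[I])$ with $\#I>1$.

The representations $\rho(\tau)$ arise from splitting $L^2(\V^k)$ under $\GL_k$. This is
the usual construction of Howe duality, cf.\ \cite{GH}, \cite{Ner3}, and we claim no
novelty for it. The functorial language for Green's product comes from \cite{JS}.
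The invariant random subspaces of $\ell$ were classified by Gnedin and Olshanski
\cite{GO}, and the first step in the proof of Proposition \ref{pr:all} is a part of
their result.

The operator $\Theta$ imitates the Siegel transform for real lattices. Formulas
(\ref{eq:siegel}) and (\ref{eq:rogers}) are analogs of the mean value theorems of
Siegel \cite{Sie} and Rogers \cite{Rog}. Our other model is the Poisson process:
Lemma \ref{l:mecke} corresponds to the Mecke equation, and Theorem \ref{th:main}.a to
the Wiener--It\^o expansion, see \cite{LP}.

The $\Delta_i$ are limits of Jucys--Murphy elements. Modules resembling $M_\lambda$
appear in \cite{BW}, for a one-sided infinite Hecke algebra in a non-Archimedean
setting. The functions $\Psi_S$ are of the type known from dualities for the asymmetric
exclusion process \cite{Sch}, \cite{CFG}. The point of Theorem \ref{th:spherical} is
that they are the spherical vectors for $G$.

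\punct{Facts taken from \cite{Ner1}.}
We use the following four statements.
\sm
(N1) The invariant probability measure $\mu_i$ exists and is unique (Theorem 1.1).
\sm
(N2) $\mu_0\{L:\dim (L\cap W)=n\}\le\mathrm{const}\cdot q^{-n^2}$ (Proposition 1.4).
\sm
(N3) The $G$-translates of the square integrable functions of $\dim(L\cap W)$ span a
dense subspace of $L^2(\bGr^0)$ (Proposition 5.4).
\sm
(N4) For a finite or infinite segment $I$, the invariant probability measure on
$\bFl[I]$ is unique (Proposition 1.6).

\section{The representations $\rho(\tau)$}

\punct{Tate spaces.}
By a {\it Tate space} we mean a topological linear space $U$ with a Haar measure,
isomorphic to $(\V,m)$. The objects $G(U)$, $\bGr^i(U)$, $\mu_i^U$, $\rho(\tau)[U]$
make sense for every such $U$. The following are again Tate spaces:
\sm
--- $U/A$ for finite-dimensional $A$, with the measure for which $U\to U/A$ is locally
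measure preserving;
\sm
--- an open subspace $N$ of finite codimension, with the restricted measure;
\sm
--- the continuous dual $U^*$, with the dual measure;
\sm
--- $U$ with its measure multiplied by $q^i$.
\sm
The last operation turns $\bGr^i$ into $\bGr^0$. Any two compact open subspaces are
commensurable. So (N2) implies that $\#(L\cap Y)$ {\it has finite moments of all
orders} on each $\bGr^i$, for each compact open subspace $Y$.

\punct{Independent tuples.}\label{ss:tuples}
Every finite-dimensional $A\subset\V$ has an open complement $N$. An automorphism of
$A$, extended by the identity on $N$, lies in $G$, and it lies in $\bfP$ if $A\subset W$.
Hence $G$ is transitive on independent $k$-tuples in $\V$, and $\bfP$ is transitive on
those in $W$.

Let $x$ be a basis of $A$ and let $X\subset N$ be a compact open subspace. The group
$$
\Gamma_X=\{g\in G:\ g|_N=1,\ (g-1)A\subset X\}\simeq\Hom(A,X)
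$$
is compact. It acts on the neighborhood $x+X^k$ simply transitively, by translations.
It lies in $\bfP$ if $X\subset W$.

\begin{lemma}
\label{l:ergodic}
A measurable function on $\V^k$ that is a.e.\ invariant under each $g\in G$ is a.e.\
constant. The same holds for the action of $\bfP$ on $W^k$.
\end{lemma}

{\sc Proof.} By $\Gamma_X$-invariance, the function is a.e.\ constant near each
independent tuple. By transitivity, these constants are equal. \qed

\punct{Proof of Proposition \ref{pr:irr}.}\label{ss:irr}
Let $Y$ be a compact open subspace and $G_Y$ its pointwise stabilizer. Sections
supported on $\{E:E\subset Y\}$ are $G_Y$-fixed. Conversely, let $s$ be a fixed section.
The lift of $\|s\|^2$ to $\V^k$ is integrable, and it has equal integrals over cosets of
$Y^k$ lying in one $G_Y$-orbit. The group $G_Y$ induces the full linear group of $\V/Y$,
so every nonzero coset has an infinite orbit. Thus $s$ is supported on $\{E\subset Y\}$.

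Therefore an intertwining operator $\rho(\sigma)\to\rho(\tau)$ commutes with
multiplication by the indicators of the sets $\{E\subset Y\}$. These countably many sets
separate the points of $\bigsqcup_k\Sub_k(\V)$, so they generate its Borel structure.
Hence the operator is a measurable field of maps $\sigma[E]\to\tau[E]$. It vanishes if
$\sigma$ and $\tau$ are representations of different groups $\GL_k$. Otherwise it lifts to a
$G$-invariant function $\V^k\to\Hom(\sigma,\tau)$, which is constant by Lemma
\ref{l:ergodic}. Changing the basis of $E$ shows that this constant commutes with $\GL_k$.
So $\Hom_G(\rho(\sigma),\rho(\tau))=\Hom_{\GL_k}(\sigma,\tau)$. \qed

\punct{Three natural isomorphisms.}
From now on, $\int\dots dA$ is the direct integral over all finite-dimensional
$A\subset U$, with the measures $m_k$. Similarly, $\int\dots dN$ is taken over all open
$N\subset U$ of finite codimension, with the measures transferred from $U^*$ by
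$N\mapsto N^\perp$. In direct integrals we ignore positive factors depending only on
dimensions, since they are removed by rescaling.

We call an isomorphism {\it natural} if it is compatible with all isomorphisms of the
underlying Tate space or discrete space. The spaces $U/A$, $N$, $L$ over which we
integrate can be identified with fixed spaces in a Borel way: locally, use a fixed
complement. Hence natural isomorphisms form measurable fields, and their direct
integrals commute with $G$.

\begin{lemma}
\label{l:natural}
Let $U$ be a Tate space and $L\simeq\ell$. There are natural unitary isomorphisms
\sm
{\rm a)} $\int\sigma[A]\otimes\rho(\tau)[U/A]\,dA\simeq\rho(\sigma\circ\tau)[U]$;
\sm
{\rm b)} $\int\sigma[U/N]\,dN\simeq\rho(\sigma)[U]$;
\sm
{\rm c)} $\int\sigma[L/M]\,dM\simeq\pi(\sigma')[L]$, where $\sigma$ is a representation of
$\GL_d$ and $dM$ is the law of the kernel of a Haar-random linear map $L\to\F^d$.
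\end{lemma}

{\sc Proof.} a) Both sides consist of sections of $\sigma[A]\otimes\tau[E/A]$ over pairs
$A\subset E$. For fixed dimensions $a\le k$, both measures are multiples of the image of
the Haar measure under the map that sends $x\in U^k$ to the spans of $x_1,\dots,x_a$ and
of $x_1,\dots,x_k$.
\sm
b), c) We may assume that $\sigma$ is a representation of $\GL_d$. Put $D=\F^d$. Almost
all elements of $\Hom(U,D)$ and of $\Hom(L,D)$ are surjective. So the left-hand side is the
space of $\sigma$-valued $L^2$-functions on the corresponding group that satisfy
$F(g\phi)=\sigma(g)F(\phi)$ for $g\in\GL_d$. Fix a nontrivial additive character $\psi$ of
$\F$. The Fourier transform
$$
\widehat F(z)=\int F(\phi)\,\psi(\mathrm{tr}\,\phi z)\,d\phi
$$
maps this space onto the space of $L^2$-functions on $\Hom(D,U)$, respectively on
$\Hom(D,L)$, that satisfy $\widehat F(zg^{-1})=\sigma(g)\widehat F(z)$.

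In case b), almost all $z$ are injective, and we get $\rho(\sigma)[U]$. In case c), the
group $\Hom(D,L)$ is discrete, and we collect the maps $z$ with a given image $E$. They
form one $\GL_d$-orbit. The stabilizer of $z$ consists of the $g$ that preserve $\ker z$
and act trivially on $D/\ker z$. So the equivariant functions on this orbit form
$\sigma'[E]$. \qed

\section{The measures on Grassmannians and flags}

\punct{Lattices containing a given subspace.}
A {\it cylinder function} of a closed subspace $L$ is a function of
$((L\cap Y)+X_0)/X_0$, for some compact open subspaces $X_0\subset Y$. Cylinder functions
form a $G$-invariant algebra that generates the Borel structure.

\begin{lemma}
\label{l:mecke}
For any Borel function $F\ge0$,
\begin{multline*}
\int_{\bGr^i}\ \sum_{A\subset L,\ \dim A=k}F(A,L)\,d\mu_i(L)\\
=q^{ik}\int_{\Sub_k(\V)}\int_{\bGr^i(\V/A)}F(A,L)\,d\mu_i^{\V/A}(L/A)\,dm_k(A).
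\end{multline*}
\end{lemma}

{\sc Proof.} Consider the pairs $(x,L)$, where $L\in\bGr^i$ and $x$ is an independent
$k$-tuple in $L$. Let $\varkappa$ be the measure on them given by $\mu_i$ and by counting in
$x$. It is $G$-invariant, and it is finite on each set $\{x\in Y^k\}$ by the finiteness of
moments.

Fix $x$ with span $A$, and take $N$, $X$ as in Subsection \ref{ss:tuples}. The map
$(g,L)\mapsto(gx,gL)$ identifies $\Gamma_X\times\{L:L\supset A\}$ with the set of pairs
lying over $x+X^k$. By $\Gamma_X$-invariance, $\varkappa$ on this set is the product of
$m^{\otimes k}$ and a finite measure $\varkappa_x$ on $\{L\supset A\}=\bGr^i(\V/A)$.
Shrinking $X$ does not change $\varkappa_x$. A cylinder function $\phi$ is
$\Gamma_X$-invariant for all sufficiently small $X$, and then
$$
\int\phi\,d\varkappa_x=m(X)^{-k}\int_{y\in x+X^k}\phi(L)\,d\varkappa(y,L).
$$
The right-hand side does not involve $N$. Hence $\varkappa_x$ is canonical, and
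$\varkappa_{gx}=g\varkappa_x$ for all $g\in G$. The stabilizer of $x$ contains
$G(N)\simeq G(\V/A)$, so (N1) gives $\varkappa_x=c\,\mu_i^{\V/A}$. By transitivity, $c$ does
not depend on $x$.

It remains to find $c$. Computing the mass of $\{x\in Y^k\}$, we get
$$
c=\int\prod_{t=0}^{k-1}\frac{\#(L\cap Y)-q^t}{m(Y)}\,d\mu_i(L).
$$
Let $Y\supset W$ increase to $\V$. By (\ref{eq:covol}), the integrand tends to $q^{ik}$ and
is dominated by $\#(L\cap W)^k$. So $c=q^{ik}$. \qed

\punct{The mean value formula for flags.}
The restriction of a Haar-random functional to a subspace is again Haar-random. Therefore
$\mu_I$ has the following {\it Markov property}. For $i\ne\min I$, given all $L_j$ with
$j\ge i$, the subspace $L_{i^-}$ is the kernel of a Haar-random map $L_i\to\F^{d_i}$.

In particular, a given nonzero vector of $L_b$ lies in $L_i$, $i<b$, with probability
$q^{i-b}$. So $\bigcap L_i=0$ a.s.\ if $I$ is unbounded below. Thus, for every $I$, a.s.\ all
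the families $E\cap\bfL$ in the definition of $\Theta$ are $I$-filtrations.

\begin{lemma}
If $f$ is a nonnegative Borel function on $Z_I$ or a test function, then
\begin{equation}
\int\Theta f\,d\mu_I=\int f\,d\nu_I.
\label{eq:siegel}
\end{equation}
For a test function both sides converge absolutely.
\end{lemma}

{\sc Proof.} We may assume that $f\ge0$ is supported on filtrations with $\dim E=k$ and
$E_b=E$. Fix $L_b$, a subspace $E\subset L_b$, and such a filtration $\bfE$. A uniformly
random map $E_i\to\F^{d_i}$ has kernel $E_{i^-}$ with probability
$$
q^{-d_i\dim E_i}\prod_{t=0}^{c_i-1}(q^{d_i}-q^t)
=q^{\,i^-\dim E_{i^-}-\,i\dim E_i}\prod_{t=0}^{c_i-1}(q^i-q^{i^-+t}).
$$
Multiply over $i\le b$, $i\ne\min I$. The powers of $q$ telescope, so $E\cap\bfL=\bfE$ with
probability $q^{-bk}p(\bfE)$. Now sum over $\bfE$ and $E$, and apply Lemma \ref{l:mecke} on
$\bGr^b$. For a test function, $\Theta|f|$ is bounded by a polynomial in $\#(L_b\cap Y)$,
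which gives the convergence. \qed

\punct{Proof of Proposition \ref{pr:all}.}\label{ss:all}
Let $M=M_t$, and let $X$ be a compact open subspace. The law of $\overline M=(M+X)/X$ is
invariant under $\GL(\V/X)$. Exhaust $\V/X$ by an increasing sequence of subspaces $D_n$ of
dimension $n$. Let $l_n$ be the codimension of $\overline M\cap D_n$ in $D_n$. On the invariant
event $\Omega$ that $\overline M$ has infinite codimension, $l_n\to\infty$. For nonzero
$v\in D_n$, invariance gives
$$
\mathrm{Prob}\bigl(\Omega,\ v\in\overline M\bigr)
=\mathbb E\Bigl[\mathbf 1_\Omega\,\frac{q^{n-l_n}-1}{q^n-1}\Bigr]
\le\mathbb E\bigl[\mathbf 1_\Omega\,q^{-l_n}\bigr]\longrightarrow0 .
$$
So a.s.\ either $M\subset X$, or $M+X$ has finite codimension. The same argument for
$M^\perp\subset\V^*$ shows that a.s.\ either $M\supset X$, or $M\cap X$ is finite.

There are countably many $X$; their intersection is $0$ and their union is $\V$. Since
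$M\ne0,\V$, it follows that $M$ is a lattice. By ergodicity its covolume is constant. So we
have an invariant probability measure on some $\bFl[I]$. Fill each gap
$L_{i^-}\subset L_i$ independently with a uniformly random complete flag, and apply (N4).
\qed

\section{The isometry $\cU$}\label{s:isometry}

\punct{Density of centered functions.}
Fix $k\ge1$. Independent tuples form an open set of full measure in $(\V^*)^k$. Consider the
functions $\phi$ on $\V^k$ whose Fourier transforms are locally constant and have compact
support inside this set. They are bounded and compactly supported, and they form a dense
$\GL_k$-invariant subspace of $L^2(\V^k)$. They satisfy $\int\phi\,dm(x_k)=0$, because
$\widehat\phi(\xi_1,\dots,\xi_{k-1},0)=0$.

The degree $k$ part of $L^2(Z_I)$ is the space of $\GL_k$-invariants in
$L^2(\V^k)\otimes\ell^2(\Phi_I[\F^k],p)$. Averaging the functions $\phi\otimes\delta_\bfC$
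over $\GL_k$, we get centered test functions with dense span. In degree $0$ there is nothing
to prove.

\punct{Inner products.}
For test functions $f$, $g$ we have $\Theta f\cdot\overline{\Theta g}=\Theta u$, where
$$
u(\bfE)=\sum_{A+B=E}f(A\cap\bfE)\,\overline{g(B\cap\bfE)}
$$
is again a test function. So (\ref{eq:siegel}) gives the absolutely convergent expression
\begin{equation}
\la\Theta f,\Theta g\ra=\sum_{n\ge0}\sum_{\bfC\in\Phi_I[\F^n]}\frac{p(\bfC)}{\gamma_n}
\sum_{A+B=\F^n}\int_{\V^n}f\bigl(x(A\cap\bfC)\bigr)\,\overline{g\bigl(x(B\cap\bfC)\bigr)}\,dx.
\label{eq:rogers}
\end{equation}

\begin{lemma}
\label{l:orth}
Let $f$ be centered. Then the terms of {\rm(\ref{eq:rogers})} with $A\not\subset B$ vanish.
Moreover, $\la\Theta f,\Theta g\ra=\la f,g\ra$ in each of the following cases:
\sm
{\rm a)} $g$ is centered;
\sm
{\rm b)} for some $k$, $f$ vanishes in degrees $<k$ and $g$ vanishes in degrees $>k$.
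\end{lemma}

{\sc Proof.} Choose a basis of $\F^n$ containing bases of $A$ and of $B$. If $A\not\subset B$,
some basis vector $v$ lies in $A\setminus B$. The factor $g$ does not depend on $x(v)$, and the
integral of the factor $f$ over $x(v)$ is zero. In cases a) and b) only the terms with
$A=B=\F^n$ remain, and their sum is $\la f,g\ra$. \qed

The space of centered test functions is $G$-invariant, and $\Theta$ commutes with $G$. Thus
$\cU$ is a well-defined isometric intertwining operator. We must show that it is surjective.

\punct{Surjectivity for the Grassmannian.}

\begin{proposition}
\label{pr:gr}
If $\#I=1$, then $\cU$ is surjective. Hence there is a natural isomorphism
$L^2(\bGr^i(U))\simeq\rho(h)[U]$.
\end{proposition}

{\sc Proof.} After rescaling $m$, we may assume $I=\{0\}$. Then
$Z_I=\bigsqcup_k\Sub_k(\V)$ and $p=1$. Let $e_k$ be the indicator of the set of
$k$-dimensional subspaces of $W$; then $\|e_k\|^2=1/\gamma_k$. Put
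$w_{kj}=\gamma_{k-j}^{-1}\,q^{-j(k-j)}$.

Let $f$ be centered and supported in degree $j$. The space $\F^k$ has
$\gamma_kw_{kj}/\gamma_j$ subspaces of dimension $j\le k$. So (\ref{eq:rogers}) and Lemma
\ref{l:orth} give $\la\Theta f,\Theta e_k\ra=w_{kj}\la f,e_j\ra$ for $j\le k$, and $0$ for $j>k$.
Hence the projection of $\Theta e_k$ to the image of $\cU$ is $\sum_{j\le k}w_{kj}\,\cU e_j$.
Its squared norm is $\sum_j w_{kj}^2/\gamma_j$.

Next, the pairs of $k$-dimensional subspaces spanning $\F^{2k-j}$ form one
$\GL_{2k-j}$-orbit, with stabilizer of order $\gamma_j\gamma_{k-j}^2\,q^{2j(k-j)}$. So
(\ref{eq:rogers}) gives $\|\Theta e_k\|^2=\sum_j w_{kj}^2/\gamma_j$ as well. Therefore
\begin{equation}
\Theta e_k=\sum_{j\le k}w_{kj}\,\cU e_j.
\label{eq:wick}
\end{equation}

Put $n=\dim(L\cap W)$. The function $\Theta e_k(L)$ is a Gaussian binomial coefficient, which
is a polynomial of degree $k$ in $q^n$. So the image of $\cU$ contains all polynomials in
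$q^n$. Fix $r\ge0$, and for $J\ge r$ consider the polynomial
$$
u_J(n)=\prod_{0\le j\le J,\ j\ne r}(1-q^{n-j}).
$$
As $J\to\infty$, $u_J(r)$ has a nonzero limit. For $n\ne r$ we have $u_J(n)=0$ if $J\ge n$, and
$|u_J(n)|\le q^{n(n-1)/2+r}$ if $J<n$. By (N2) and dominated convergence, $u_J$ converges in
$L^2$ to a nonzero multiple of the indicator of $\{n=r\}$. The image of $\cU$ is closed and
$G$-invariant, so by (N3) it is the whole space. \qed

{\sc Remark.} By (\ref{eq:wick}), the functions $\cU e_k$ are the orthogonal polynomials in
$q^n$, i.e., the Al-Salam--Carlitz polynomials of \cite{Ner1}. So $\rho_{(k)}=\rho(h_k)$ is the
eigenspace of $\Delta$ with eigenvalue $q^{-k}$.

\section{Parabolic induction and\\ decomposition of $L^2(\bFl[I])$}\label{s:induction}

\punct{Proof of Theorem \ref{th:induction}.}\label{ss:induction}
In Steps 1--3 the set $I$ is finite.
\sm
{\sc Step 1.} We use the notation of Lemma \ref{l:natural}.c. For a finite-dimensional
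$A\subset L$, the event $M\supset A$ has probability $q^{-d\dim A}$. Conditioned on it, $M/A$ is
the kernel of a Haar-random map $L/A\to\F^d$. Therefore, naturally in $L$,
\begin{multline*}
\int\pi(\alpha)[M]\otimes\sigma[L/M]\,dM
=\bigoplus_{A\subset L}\alpha[A]\otimes\int_{M\supset A}\sigma[L/M]\,dM\\
\simeq\bigoplus_{A\subset L}\alpha[A]\otimes\pi(\sigma')[L/A]
=\pi(\alpha\circ\sigma')[L].
\end{multline*}
Using the Markov property, we integrate out the terms of the flag one by one, starting from
the smallest. Put $b=\max I$ and $\tau=\alpha\circ\prod\sigma_i'$. We get
\begin{equation}
\Ind_I(\alpha,\sigma,\beta)\simeq
\int_{\bGr^b}\pi(\tau)[L]\otimes\pi^\diamond(\beta)[\V/L]\,d\mu_b(L).
\label{eq:top}
\end{equation}

{\sc Step 2.} Apply successively Lemma \ref{l:mecke}, Proposition \ref{pr:gr}, and Lemma
\ref{l:natural}.a. For any Tate space $U$ and any $i$ we get, naturally in $U$,
\begin{multline}
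\int_{\bGr^i(U)}\pi(\tau)[L]\,d\mu_i^U(L)\simeq\int\tau[A]\otimes L^2\bigl(\bGr^i(U/A)\bigr)\,dA\\
\simeq\int\tau[A]\otimes\rho(h)[U/A]\,dA\simeq\rho(\tau\circ h)[U].
\label{eq:step2}
\end{multline}

{\sc Step 3.} By (N1), the map $L\mapsto L^\perp$ sends the invariant measures on the
Grassmannians of a Tate space to those of its dual. Apply Lemma \ref{l:mecke} in $\V^*$ to the
pairs $N^\perp\subset L^\perp$, and note that $\V^*/N^\perp=N^*$. We find that integration over
$L$ with summation over open $N\supset L$ is the same as integration over $N$ and then over a
Grassmannian of $N$ with its invariant measure. Now use (\ref{eq:step2}) with $U=N$. The
right-hand side of (\ref{eq:top}) becomes
$$
\int\rho(\tau\circ h)[N]\otimes\beta[\V/N]\,dN.
$$
This is the space of sections of $(\tau\circ h)[E]\otimes\beta[\V/N]$ over the pairs
$E\subset N$, with the restriction of the product measure $dE\,dN$. Fix $E$. Since
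$(\V/E)^*=E^\perp$ is open in $\V^*$, the restriction of $dN$ to $\{N\supset E\}$ is the
analogous measure for $\V/E$, up to factors depending only on dimensions. By parts b) and a)
of Lemma \ref{l:natural}, our space is equivalent to
$$
\int(\tau\circ h)[E]\otimes\rho(\beta)[\V/E]\,dE\simeq\rho(\tau\circ h\circ\beta).
$$
Since $\circ$ is commutative, this proves the theorem for finite $I$.
\sm
{\sc Step 4.} Let $I$ be infinite, and put $J=I\cap[-n,n]$. For large $n$ the fiber depends only
on the $L_i$ with $i\in J$. So the representations $\Ind_J(\alpha,\sigma,\beta)$ form an
increasing sequence of subrepresentations with dense union. Each is a sum of irreducible
representations. Hence so is the closure of the union, and its multiplicities are the limits of
theirs. \qed

\punct{End of the proof of Theorem \ref{th:main}.}
The $I$-filtrations of $\F^k$ with given jumps $c=(c_i)$ form one $\GL_k$-orbit, on which $p$ is
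a positive constant. Therefore
\begin{equation}
L^2(Z_I)\simeq\bigoplus_c\rho\Bigl(\prod_{i\in I}h_{c_i}\Bigr),
\label{eq:ZI}
\end{equation}
where $c$ ranges over the finitely supported sequences with $0\le c_i\le d_i$. By
(\ref{eq:kostka}), part b) follows from part a).

Let $I$ be finite. Then (\ref{eq:ZI}) equals $\rho(h\circ\prod_{i\ne\min I}h'_{d_i})$. By Theorem
\ref{th:induction} with trivial inducing data, it is equivalent to $L^2(\bFl[I])$. All
multiplicities in this representation are finite. Hence the isometric intertwining operator
$\cU$ is surjective.

Let $I$ be infinite. Take a nonempty finite $J\subset I$ with largest element $b$, and a centered
test function $f$ on $Z_J$. Define $\tilde f(\bfE)=f\bigl((E_j)_{j\in J}\bigr)$ if $E_b=E$, and
$\tilde f(\bfE)=0$ otherwise. Then $\tilde f$ is a centered test function on $Z_I$, and
$\Theta\tilde f=\Theta f$. So the image of $\cU$ contains all the spaces $L^2(\bFl[J])$, and their
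union is dense. \qed

\section{The Hecke algebra and invariant functions}

In this section $I=\Z$.

\punct{Matrices of the operators $T_i$.}\label{ss:matrices}
The Haar measure on $\Hom(L_{i+1},\F^2)$ is $\GL_2$-invariant. So, given all $L_j$ with $j\ne i$,
the term $L_i$ is uniformly distributed over its $q+1$ possible positions. Thus $(T_i+1)/(q+1)$ is
a conditional expectation. In particular, $T_i=T_i^*$ and $\|T_i\|=q$.

A $\Z$-filtration of $E$ consists of its set of jumps $S$, with $\#S=\dim E$, and a complete flag
in $E$. Let $\cF_k=\rho(h_1\circ\dots\circ h_1)$ be the space $L^2$ on complete flags in
$k$-dimensional subspaces of $\V$. For $v\in\cF_k$ and $\#S=k$, let $v_S$ be the function on $Z_\Z$
that equals $v$ on the component $S$ and vanishes elsewhere. Then
\begin{equation}
\|v_S\|^2=\|v\|^2\prod_{s\in S}(q-1)q^{s-1}.
\label{eq:norm}
\end{equation}
Define $H_S=\{\cU v_S:v\in\cF_k\}$. By Theorem \ref{th:main}, $L^2(\bFl[\Z])=\bigoplus_S H_S$.

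Let $t_1,\dots,t_{k-1}$ be the usual Hecke operators on complete flags in $E$. Denote by $S'$ the
image of $S$ under the transposition of $i$ and $i+1$.

\begin{lemma}
After transfer to $L^2(Z_\Z)$ by $\cU$,
\begin{equation}
T_iv_S=\begin{cases}
q\,v_S,& i,\ i+1\notin S;\\
v_{S'},& i\in S,\ i+1\notin S;\\
q\,v_{S'}+(q-1)\,v_S,& i\notin S,\ i+1\in S;\\
(t_jv)_S,& i,\ i+1\in S,\ \text{$i$ is the $j$-th smallest element}.
\end{cases}
\label{eq:T}
\end{equation}
\end{lemma}

{\sc Proof.} Fix $E$ and $\bfL$, and put $\bfE=E\cap\bfL$. Let $\bfL'$ range over the $q$ flags in
the definition of $T_i$. Consider the subspace $E_{i+1}/E_{i-1}$ of the plane $L_{i+1}/L_{i-1}$.

If it is zero, then $E\cap\bfL'=\bfE$ for all $\bfL'$. If it is the whole plane, then $E\cap\bfL'$
runs over the $q$ filtrations that differ from $\bfE$ exactly in the $i$-th term. Suppose it is a
line. If $\bfE$ jumps at $i$, then all $q$ filtrations $E\cap\bfL'$ jump at $i+1$. If $\bfE$ jumps at
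$i+1$, then one of them jumps at $i$ and the others equal $\bfE$.

Hence $\Theta$ intertwines the operator (\ref{eq:T}) on test functions with $T_i$. The operator
(\ref{eq:T}) is bounded and preserves centered test functions, so $\cU$ intertwines them as well.
\qed

\punct{Proof of Theorem \ref{th:hecke}.a.}
Put $R_{i,n}=q^{-(n-i+1)}T_n\cdots T_i$. These operators are contractions, so it suffices to study
them on the vectors $v_S$.

Let $i\in S$. Each successive factor $q^{-1}T_j$ is applied to a vector supported on a single set
containing $j$. It produces a vector supported on a single set containing $j+1$. By (\ref{eq:norm}),
it multiplies the norm by $q^{-1/2}$ whenever $j+1\notin S$. So $R_{i,n}v_S\to0$.

Let $i\notin S$. If $i+1\notin S$, then $R_{i,n}v_S=R_{i+1,n}v_S$. If $i+1\in S$, then
$$
R_{i,n}v_S=R_{i+1,n}v_{S'}+(1-q^{-1})R_{i+1,n}v_S,
$$
and the last term tends to $0$ by the previous case. Finally, $R_{i,n}v_S=v_S$ if $i$ exceeds all
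elements of $S$. By descending induction on $i$, we get $R_iv_S=v_{S^{(i)}}$, where $S^{(i)}$ is
obtained from $S$ by decreasing all elements greater than $i$ by $1$.

The map $S\mapsto S^{(i)}$ is injective on sets not containing $i$. Hence $R_i^*R_i$ is scalar on
each $H_S$. By (\ref{eq:norm}), the scalar is $q^{-r_i(S)}$ for $i\notin S$. It is $0$ for $i\in S$,
so the eigenvalues determine $S$. \qed

\punct{Proof of Theorem \ref{th:hecke}.b.}\label{ss:commutant}
The operators $t_j$ generate the commutant of $\GL_k$ in functions on complete flags in $\F^k$, see
\cite{Iwa}. So $\cF_k=\bigoplus_{|\lambda|=k}\rho_\lambda\otimes V_\lambda$, where the $V_\lambda$ are
irreducible and pairwise nonequivalent under the $t_j$. The multiplicity space $M_\lambda$ is a sum of
copies of $V_\lambda$, indexed by the sets $S$ with $\#S=|\lambda|$. The $T_i$ act on it by (\ref{eq:T}).

Let a bounded operator $C:M_\lambda\to M_\eta$ commute with all $T_i$. Since $T_i=T_i^*$, it commutes
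with all $R_i$, $R_i^*$, and $\Delta_i$. So $C=0$ unless $|\lambda|=|\eta|$, and in that case $C$ is a
family of maps $C_S:V_\lambda\to V_\eta$. By the second line of (\ref{eq:T}), $C_S$ does not depend on
$S$. By the last line, applied to a segment $S$, it commutes with all $t_j$. Thus $C$ is scalar if
$\lambda=\eta$ and zero otherwise. The statement on the commutant now follows from Proposition
\ref{pr:irr} and the bicommutant theorem. \qed

\punct{Proof of Theorem \ref{th:spherical}.}\label{ss:spherical}
Let $k=\#S$. In each space $\cF_l$, denote by $e$ the indicator of the flags lying in $W$.
\sm
{\sc Step 1.} Since $\bfP\supset G_W$, a $\bfP$-fixed vector of $\cF_k$ is supported on flags in $W$,
see Subsection \ref{ss:irr}. By Lemma \ref{l:ergodic}, it is a multiple of $e$. The number $\|e\|^{-2}$
is the order $(q-1)^kq^{k(k-1)/2}$ of the triangular subgroup of $\GL_k$. So, in view of
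(\ref{eq:norm}), the theorem follows from the identity
\begin{equation}
\Psi_S=q^{k(k-1)/2}\,\cU e_S.
\label{eq:Psi}
\end{equation}

{\sc Step 2.} Let $Q\subset\Z$ have $l$ elements. For each $s\in Q$ choose one of the lines counted by
$a_s$. These lines span an $l$-dimensional subspace $E\subset W$, and $E\cap\bfL$ has jumps $Q$.
Conversely, in each such $E$ the $j$-th line can be chosen in $q^{j-1}$ ways. Hence
$$
\prod_{s\in Q}a_s=q^{l(l-1)/2}\,\Theta e_Q.
$$
Thus $\Psi_S=\Theta\bigl(q^{k(k-1)/2}e_S+g\bigr)$, where $g$ is a test function supported in degrees $<k$.
By Lemma \ref{l:orth}.b, the projection of $\Psi_S$ to $\bigoplus_{\#Q\ge k}H_Q$ is the right-hand side of
(\ref{eq:Psi}). It now suffices to show that $R_i\Psi_S=0$ for all $i\in S$, since this implies
$\Psi_S\in\bigoplus_{Q\supset S}H_Q$.
\sm
{\sc Step 3.} Let $i\in S$. Among the functions $a_s$, only $a_i$ and $a_{i+1}$ depend on $L_i$.

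Suppose $i+1\notin S$. We have $T_ia_i=a_{i+1}$ and $T_i1=q$, so $T_i\Psi_S=\Psi_{S'}$.

Suppose $i+1\in S$. The relevant factors of $\Psi_S$ are $(a_i-c)(a_{i+1}-c)$, with the same constant $c$.
The sum $a_i+a_{i+1}$ does not depend on $L_i$. Neither does $a_ia_{i+1}$: it vanishes unless
$(W\cap L_{i+1})/(W\cap L_{i-1})$ has dimension $2$, and in that case $\dim(W\cap L_i)$ is the same for all
positions of $L_i$. So $T_i\Psi_S=q\Psi_S$.

Iterating, we get for $n\ge\max S$
$$
R_{i,n}\Psi_S=F\cdot(q^{-n}a_{n+1}-1),
$$
where $F$ is a polynomial in finitely many $a_s$ that does not depend on $n$. By (\ref{eq:covol}), the numbers
$q^{-n}\#(L_n\cap W)=\#\bigl(\V/(L_n+W)\bigr)$ are nonincreasing positive integers. By Lemma \ref{l:mecke},
their means are $1+q^{-n}$. So a.s.\ they equal $1$ for large $n$, and then $a_{n+1}=q^n$. Moreover,
$0\le q^{-n}a_{n+1}\le q\cdot\#(L_0\cap W)$ for $n\ge0$. Since all moments are finite, dominated convergence
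gives $R_i\Psi_S=0$. \qed

\end{document}
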